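# Sharp pressure-free gradient estimates for the nonstationary Stokes system with the Navier boundary condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Liang and Tsai proved a local boundary estimate for $\nabla u$ in $L^r_tL^q_x$, with no pressure term, for the Stokes system with the Navier condition. They treated flat boundaries and later $C^{1,1}$ boundaries. We prove the estimate on $C^{1,\gamma}$ boundaries with $\gamma>\max\{1/q,1-1/q\}$, and show for every $q$ that it fails at this threshold. We also determine the optimal growth of the constant in the friction coefficient $\alpha$, which is $(1+\alpha)^{1-1/q}$. Finally, we prove the estimate for very weak solutions near smooth curved boundaries.

## 1. Introduction

### 1.1. Setting

Let $d\ge2$, $0<\gamma\le 1$, and
$$\Omega=\{x_d>\psi(x')\},\qquad \psi(0)=0,\qquad \|\nabla\psi\|_{L^\infty}+[\nabla\psi]_{C^\gamma}\le M .$$
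Put
$$\Omega_R=\{|x'|<R,\ 0<x_d-\psi(x')<R\},\quad \Gamma_R=\partial\Omega\cap\{|x'|<R\},\quad Q_R=\Omega_R\times(-R^2,0).$$
We study
$$
\begin{aligned}
\partial_tu-\Delta u+\nabla\pi=f+\operatorname{div}F,\quad \operatorname{div}u&=0 &&\text{in }Q_1,\\
u\cdot n=0,\quad [(2\mathbb Du+F)n+\alpha u]_{\tan}&=0&&\text{on }\Gamma_1\times(-1,0).
\end{aligned}\tag{1.1}
$$
Here $(\nabla u)_{ij}=\partial_ju_i$, and $\mathbb Du$ is its symmetric part. We write $L^{q,r}=L^r_tL^q_x$, and $p'$ is the exponent conjugate to $p$.

Throughout, $1<q,r<\infty$, $F\in L^{q,r}(Q_1)$ and $f\in L^{q_*,r}(Q_1)$. Here $q_*=\max\{1,dq/(d+q)\}$, except that $q_*$ is any fixed number in $(1,q]$ when $q=d/(d-1)$. Thus $W^{1,q'}\subset L^{q_*'}$ locally. Set
$$X_p(\Omega)=\{v\in W^{1,p}(\Omega)^d:\operatorname{div}v=0,\ v\cdot n=0\},\qquad \mathfrak a(v,\phi)=\int_\Omega2\,\mathbb Dv:\mathbb D\phi+\int_{\partial\Omega}\alpha v\cdot\phi .$$

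A field $u\in L^1(-1,0;W^{1,p}(\Omega_1))$ is a **$p$-weak solution** if it is solenoidal, tangent to $\Gamma_1$, and
$$\frac d{dt}\int u\cdot\phi+\mathfrak a(u,\phi)=\int (f\cdot\phi-F:\nabla\phi)\quad\text{in }\mathcal D'(-1,0)\tag{1.2}$$
for all $\phi\in X_{p'}(\Omega)$ with compact support in $\Omega_1\cup\Gamma_1$.

Suppose that $\psi$ is smooth and $\alpha$ is constant. A *Navier test field* is a solenoidal $\phi\in C^2_c(\Omega_1\cup\Gamma_1)$ with $\phi\cdot n=0$ and $(2\mathbb D\phi\,n)_{\tan}+\alpha\phi=0$ on $\Gamma_1$. A field $u\in L^1(Q_1)$ is a **very weak solution** if:

- $\int u(t)\cdot\nabla\chi=0$ for a.e. $t$ and all $\chi\in C_c^1(\Omega_1\cup\Gamma_1)$;
- (1.2) holds for all Navier test fields, with $-\int u\cdot\Delta\phi$ in place of $\mathfrak a(u,\phi)$.

Very weak solutions in the sense of [1] satisfy this definition.

### 1.2. Known results

Chen, Liang and Tsai [1, Theorem 1.1] proved
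$$\|\nabla u\|_{L^{q,r}(Q_{1/2})}\le C\big(\|u\|_{L^{q,r}(Q_1)}+\|f\|_{L^{q_*,r}(Q_1)}+\|F\|_{L^{q,r}(Q_1)}\big)\tag{1.3}$$
for very weak solutions, with $d=3$, a flat boundary and constant $\alpha\ge0$. The estimate is false under the no-slip condition [7]. Its analogue for $\nabla^2u$ is false when $\alpha>0$ [2].

The best extension I know is [3, Theorem 1.2]. It gives (1.3) for all $d\geq 2$ and $C^{1,1}$ boundaries, for weak solutions with $\nabla u\in L^1$. The friction is a nonnegative constant or a sufficiently smooth nonnegative function. The authors state that they cannot treat very weak solutions near a curved boundary [3, Comment (ii) on Theorem 1.2]. Neither theorem specifies how $C$ depends on $\alpha$.

Related work includes local Hessian estimates under slip conditions [4, 5, 6], the stationary problem on boundaries rougher than $C^{1,1}$ [8, 9], and global estimates that are uniform in $\alpha$ [10, 11].

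### 1.3. New results

**Theorem 1.** *Let $1<p\le q$ and $\max\{1/p,\,1-1/q\}<\gamma\le1$. Let $\Lambda\ge0$, and let $\alpha(x)$ be a measurable matrix field with $|\alpha-\Lambda I|\le M$. Put $\mathcal F=\|f\|_{L^{q_*,r}(Q_1)}+\|F\|_{L^{q,r}(Q_1)}$. Every $p$-weak solution satisfies*
$$\|\nabla u\|_{L^{q,r}(Q_{1/2})}\le C(1+\Lambda)^{1-1/q}\|u\|_{L^{q,r}(Q_1)}+C\mathcal F,\tag{1.4}$$
$$\|\nabla u\|_{L^{q,r}(Q_{1/2})}\le C(1+\Lambda)^{d+1}\|u\|_{L^{1,r}(Q_1)}+C\mathcal F.\tag{1.5}$$
*The constant $C=C(d,p,q,q_*,r,\gamma,M)$ is independent of $\Lambda$. The left side is not assumed finite.*

For $p=q$, and also for $p=\min\{2,q\}$, the boundary hypothesis is $\gamma>\max\{1/q,1-1/q\}$. Taking $\Lambda=0$ covers every bounded measurable friction, with no sign condition.

**Theorem 2.** *Let $\psi\in C^\infty$, $\gamma=1$, and let $\alpha=\Lambda\ge0$ be constant. Then (1.4) and (1.5) hold for every very weak solution that belongs to $L^{p,1}(Q_1)$ for some $p>1$.*

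This contains [1, Theorem 1.1]. For smooth boundaries it settles the case left open in [3].

**Theorem 3.** *Let $d\ge2$ and $1<q,r<\infty$.*

*(a) For $\psi=0$ and each constant $\alpha=\Lambda\ge1$, there is a smooth solution with $f=0$, $F=0$, $|u|\le2$ and $\|\nabla u\|_{L^{q,r}(Q_{1/2})}\ge c\Lambda^{1-1/q}$, where $c=c(d,q,r)>0$.*

*(b) Let $\gamma=\max\{1/q,1-1/q\}$ and $\alpha=0$. There is $\psi\in C^{1,\gamma}$ such that no constant makes (1.3) true for all $2$-weak solutions with $f=0$ and $F\in L^2\cap L^{q,r}(Q_1)$. For $q\ge2$ the estimate fails already with $F=0$.*

Thus the power of $\Lambda$ in (1.4) and the Hölder threshold are both optimal. For example, the Caccioppoli inequality ($q=r=2$) holds on every $C^{3/2+\varepsilon}$ boundary and fails on some $C^{3/2}$ boundary. To my knowledge, (1.4) is new even for a flat boundary. One feature of [3] is not reproduced: on $C^{1,1}$ boundaries, Theorem 1 starts from $\nabla u\in L^{p,1}$ with any $p>1$, rather than from $\nabla u\in L^1$.

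**Method and credit.** We first prove a global estimate that is uniform in $\Lambda$. We then localize with the transpose of a solenoidal cut-off operator, so that the pressure never appears. This is related in spirit to Wolf's local pressure [21]. The half time derivative goes back to Kaplan [20]. Flattening rough slip boundaries by Piola transforms and Sobolev multipliers is in the spirit of [8, 9], and the absorption argument is Simon's [22]. The examples use shear flows as in [19, 2] and a boundary of Filonov's type [14, 15].

## 2. A half-space estimate uniform in the friction

We use Lizorkin's theorem [12]. Suppose that a symbol $m(z)$ is smooth off the coordinate hyperplanes, and that $|z^\beta\partial^\beta m|\le A$ for all multi-indices $\beta$ with entries $0$ or $1$. Then $m$ is a Fourier multiplier on $L^{p,r}$, $1<p,r<\infty$, with norm at most $CA$. The variables dual to $(t,x',x_d)$ are $(\tau,\xi,\xi_d)$, and $^\top$ denotes the transpose of an operator.

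Let $J$ be the multiplier $(1+i\tau)^{1/2}$. The $L^{p,r}$ norms of $Jv$ and $J^\top v$ are equivalent. Define
$$\|v\|_{p,\Lambda}=\|v\|_{W^{1,p}(\Omega)}+\Lambda^{1-1/p}\|v\|_{L^p(\partial\Omega)},\qquad \|v\|_{E_{p,r}}=\|v\|_{L^r(\mathbb R;W^{1,p}(\Omega))}+\|Jv\|_{L^{p,r}(\Omega\times\mathbb R)}.$$
Let $\mathcal H_{p,r}$ be the space of $v\in E_{p,r}$ with $v(t)\in X_p(\Omega)$ for a.e. $t$, with norm
$$\|v\|_{E_{p,r}}+\Lambda^{1-1/p}\|v\|_{L^{p,r}(\partial\Omega\times\mathbb R)} .$$
Define $L:\mathcal H_{p,r}\to\mathcal H_{p',r'}^*$ by
$$\langle Lv,\phi\rangle=\iint Jv\cdot J^\top\phi+\int_{\mathbb R}\mathfrak a(v,\phi)\,dt .$$
If $\partial_tv\in L^{p,r}$, the first term equals $\iint(\partial_tv+v)\cdot\phi$.

We call $L^{-1}$ *consistent* if two functionals, for two different pairs of exponents, have the same preimage whenever they agree on the intersection of their domains.

**Proposition 4.** *Let $\Omega=\mathbb R^d_+$ and $\alpha=\Lambda I$, and write $L_\Lambda$ for $L$. For $1<p,r<\infty$, the operator $L_\Lambda$ has a consistent inverse with norm at most $C(d,p,r)$.*

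*Proof.* **Step 1: $\Lambda=0$.** Extend $V=(V',V_d)$ to $\mathbb R^d$ with $V'$ even and $V_d$ odd in $x_d$. Let $\mathbb P$ be the Leray projection composed with the projection onto fields with this symmetry. It is bounded on $L^{p,r}$ and equals its transpose.

Let $\kappa=(1+i\tau+|\xi|^2+\xi_d^2)^{1/2}$. By Lizorkin's theorem, $\kappa$ and $\kappa^\top$ are isomorphisms from the extended $\mathcal H_{p,r}$ onto $\mathbb PL^{p,r}$. For solenoidal fields on $\mathbb R^d$ one has $\int2\mathbb DV:\mathbb D\Psi=\int\nabla V:\nabla\Psi$. Hence
$$\langle L_0V,\Psi\rangle=\tfrac12\iint_{\mathbb R^{d+1}}\kappa V\cdot\kappa^\top\Psi .$$
So $L_0V=\ell$ is equivalent to
$$\tfrac12\iint\kappa V\cdot h=\ell\big((\kappa^\top)^{-1}\mathbb Ph\big)\qquad\text{for all }h\in C_c^\infty(\mathbb R^{d+1}).$$
By duality this determines a unique $\kappa V\in\mathbb PL^{p,r}$, with norm at most $C\|\ell\|$. The formula also gives consistency.

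**Step 2: the boundary operator.** Let $\operatorname{tr}V$ be the trace of $V'$, and let $\operatorname{tr}^*g$ be the functional $\Psi\mapsto\iint g\cdot\operatorname{tr}\Psi$. Put $\mathcal S=\operatorname{tr}L_0^{-1}\operatorname{tr}^*$. For Schwartz $g$, the field $L_0^{-1}\operatorname{tr}^*g$ is $\kappa^{-2}$ applied to the Leray projection of $2(g,0)\delta(x_d)$.

Write $\mu=(1+i\tau+|\xi|^2)^{1/2}$ and $\Xi=\xi\otimes\xi/|\xi|^2$. The symbol of $\mathcal S$ is
$$\frac1\pi\int_{\mathbb R}\Big(I-\frac{\xi\otimes\xi}{|\xi|^2+\xi_d^2}\Big)\frac{d\xi_d}{\mu^2+\xi_d^2}=\frac{I-\Xi}{\mu}+\frac{\Xi}{\mu+|\xi|}.$$
Therefore $\mathcal R=(I+\Lambda\mathcal S)^{-1}$ has symbol
$$\frac{\mu}{\mu+\Lambda}(I-\Xi)+\frac{\mu+|\xi|}{\mu+|\xi|+\Lambda}\,\Xi .$$

We have $\operatorname{Re}\mu\ge|\mu|/\sqrt2$ and $|\xi|\le|\mu|$, so both denominators have modulus comparable to $|\mu|+\Lambda$. With $z=(\tau,\xi)$, both $z^\beta\partial^\beta\mu$ and $z^\beta\partial^\beta|\xi|$ are $O(|\mu|)$. Hence $\mathcal R$ and $\Lambda\mathcal R\mu^{-1}$ satisfy Lizorkin's condition uniformly in $\Lambda$.

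Writing $\mu=(J/\mu)J-\sum_j(i\xi_j/\mu)\,i\xi_j$ gives $\|\mu V\|_{L^{p,r}}\le C\|V\|_{E_{p,r}}$. Consequently
$$\Lambda\|\mathcal RV'\|_{L^{p,r}}+\|\partial_d\mathcal RV'\|_{L^{p,r}}\le C\|V\|_{E_{p,r}}.\tag{2.1}$$
The trace inequality $\Lambda^{1-1/p}\|w\|_{L^p(\partial\mathbb R^d_+)}\le C(\Lambda\|w\|_{L^p}+\|\partial_dw\|_{L^p})$ then yields
$$\Lambda^{1-1/p}\|\mathcal R\operatorname{tr}V\|_{L^{p,r}}\le C\|V\|_{E_{p,r}}.\tag{2.2}$$
Both bounds also hold for $\mathcal R^\top$. Integrating $\partial_d(\mathcal RV'\cdot\Psi')$ and using (2.1), we get
$$\Big|\Lambda\iint\mathcal R\operatorname{tr}V\cdot\operatorname{tr}\Psi\Big|=\Big|\iint\big(\partial_dV'\cdot\Lambda\mathcal R^\top\Psi'+\Lambda\mathcal RV'\cdot\partial_d\Psi'\big)\Big|\le C\|V\|_{E_{p,r}}\|\Psi\|_{E_{p',r'}}.\tag{2.3}$$

**Step 3: $\Lambda>0$.** We have $L_\Lambda=L_0+\Lambda\operatorname{tr}^*\operatorname{tr}$. Any solution of $L_\Lambda V=\ell$ therefore satisfies
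$$\operatorname{tr}V=\mathcal R\operatorname{tr}L_0^{-1}\ell,\qquad V=L_0^{-1}(\ell-\Lambda\operatorname{tr}^*\operatorname{tr}V).$$
This proves uniqueness and consistency.

For existence, let $\|\ell\|\le1$. By Hahn–Banach, $\ell=\ell_0+\operatorname{tr}^*g_0$, where $|\ell_0(\Psi)|\le\|\Psi\|_{E_{p',r'}}$ and $\|g_0\|_{L^{p,r}}\le\Lambda^{1/p}$. Put
$$V^0=L_0^{-1}\ell_0,\qquad g=\mathcal R(g_0-\Lambda\operatorname{tr}V^0),\qquad V=V^0+L_0^{-1}\operatorname{tr}^*g .$$
Since $\Lambda\mathcal S\mathcal R=I-\mathcal R$,
$$\operatorname{tr}V=\mathcal R\operatorname{tr}V^0+\Lambda^{-1}(I-\mathcal R)g_0.\tag{2.4}$$
Thus $g+\Lambda\operatorname{tr}V=g_0$, which gives $L_\Lambda V=\ell$.

By (2.3), and by (2.2) for $\mathcal R^\top$ with exponents $p',r'$, we have $|\langle\operatorname{tr}^*g,\Psi\rangle|\le C\|\Psi\|_{E_{p',r'}}$. Step 1 gives $\|V\|_{E_{p,r}}\le C$. Finally, (2.2) and (2.4) give $\Lambda^{1-1/p}\|\operatorname{tr}V\|_{L^{p,r}}\le C$. ∎

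## 3. Nearly flat domains

Let $\gamma>1/2$ and
$$I_\gamma=\{s\in(1,\infty):1-\gamma<1/s<\gamma\}.$$
This interval contains $2$ and is invariant under $s\mapsto s'$. In Theorem 1, $[p,q]\subset I_\gamma$.

Call $(\Omega,\alpha)$ *$\varepsilon$-flat* if $\psi(0)=0$, $\|\psi\|_{C^{1,\gamma}(\mathbb R^{d-1})}\le\varepsilon$ and $|\alpha-\Lambda I|\le\varepsilon$. We assume this throughout the section. The required smallness of $\varepsilon$, and all constants, depend only on $d$, $\gamma$ and the finitely many exponents in use. They do not depend on $\Lambda$.

Fix a mollifier $\omega$ on $\mathbb R^{d-1}$, and $\chi\in C_c^\infty([0,1))$ with $\chi=1$ on $[0,1/2]$. Set
$$\tilde\psi(y)=\chi(y_d)\int\psi(y'-y_dz)\,\omega(z)\,dz,\qquad \Phi(y)=y+\tilde\psi(y)e_d .$$
Differentiation gives $|\nabla\tilde\psi|\le C\varepsilon$ and $|\nabla^2\tilde\psi|\le C\varepsilon y_d^{\gamma-1}1_{\{y_d<1\}}$. Thus $\Phi$ is a $C^1$ diffeomorphism of $\overline{\mathbb R^d_+}$ onto $\overline\Omega$.

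For $s\in I_\gamma$ we have $(1-\gamma)s<1$. The one-dimensional Sobolev embedding in $y_d$ then gives $\|y_d^{\gamma-1}1_{\{y_d<1\}}V\|_{L^s}\le C\|V\|_{W^{1,s}}$. Hence, for any smooth function $m$ defined near $I$ with $m(I)=0$,
$$\|m(\nabla\Phi)V\|_{W^{1,s}}\le C\varepsilon\|V\|_{W^{1,s}}.\tag{3.1}$$

The Piola transform $V\mapsto v$ is defined by
$$v\circ\Phi=(\det\nabla\Phi)^{-1}(\nabla\Phi)V .$$
It preserves solenoidality and tangency. By (3.1) it is an isomorphism $X_s(\mathbb R^d_+)\to X_s(\Omega)$ for $s\in I_\gamma$.

Let $v,\phi$ be the transforms of $V\in X_s$ and $\Psi\in X_{s'}$. Changing variables,
$$\int_\Omega v\cdot\phi=\int_{\mathbb R^d_+}AV\cdot\Psi,\qquad A=\frac{(\nabla\Phi)^\top\nabla\Phi}{\det\nabla\Phi}=I+O(\varepsilon).\tag{3.2}$$
Using (3.1) for both $s$ and $s'$, we also obtain
$$\Big|\mathfrak a(v,\phi)-\int_{\mathbb R^d_+}\nabla V:\nabla\Psi-\Lambda\int_{\partial\mathbb R^d_+}V\cdot\Psi\Big|\le C\varepsilon\|V\|_{s,\Lambda}\|\Psi\|_{s',\Lambda}.\tag{3.3}$$
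For the boundary term, the error is at most $C\varepsilon(1+\Lambda)\int_{\partial\mathbb R^d_+}|V||\Psi|$, and $\Lambda=\Lambda^{1-1/s}\Lambda^{1-1/s'}$.

**Lemma 5.** *For $s\in I_\gamma$ there is a bounded linear map $P:W^{1,s}(\Omega)^d\to X_s(\Omega)$ such that $\int Pw\cdot\phi=\int w\cdot\phi$ for all $\phi\in X_{s'}(\Omega)$. It does not depend on $s$.*

*Proof.* In the half-space, let $P_0w$ be the Leray projection of the symmetric extension of $w$. This operator is bounded on $L^s$ and commutes with tangential derivatives. The normal derivatives are recovered from $\operatorname{div}P_0w=0$ and $\operatorname{curl}P_0w=\operatorname{curl}w$ in $\mathbb R^d_+$. The normal trace vanishes by symmetry. So $P_0$ has the stated properties.

In $\Omega$, let $Pw$ be the Piola transform of the solution $V\in X_s(\mathbb R^d_+)$ of
$$V+P_0\big((A-I)V\big)=P_0\big((\nabla\Phi)^\top(w\circ\Phi)\big).$$
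By (3.1), this equation is solved by a Neumann series whose terms do not depend on $s$. The required identity follows from (3.2). ∎

**Proposition 6.** *Let $p,s\in I_\gamma$, and let $v\in C^1([-1,0];X_p(\Omega))$ with $v(-1)=0$. Put*
$$\ell_t(\phi)=\int(\partial_tv+v)\cdot\phi+\mathfrak a(v,\phi).$$
*If $|\ell_t(\phi)|\le m(t)\|\phi\|_{s',\Lambda}$ for a.e. $t$ and all $\phi\in X_{p'}\cap X_{s'}$, then*
$$\|v\|_{L^r(-1,0;W^{1,s}(\Omega))}\le C\|m\|_{L^r(-1,0)}.$$

*Proof.* The Piola transform commutes with $J$. By (3.2) and (3.3), it turns $L$ into $L_\Lambda$ plus an operator of norm at most $C\varepsilon$. By Proposition 4 and a Neumann series, $L$ has a uniformly bounded inverse for the pairs $(p,r)$, $(s,r)$ and $(2,2)$. Each term of the series is consistent, and hence so is $L^{-1}$.

Extend $v$ evenly to $[-1,1]$, and by zero elsewhere. Then $v\in\mathcal H_{p,r}$ and $Lv=\ell_-+\ell_+$, where
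$$\ell_\pm(\phi)=\int_{\pm t>0}\ell_t(\phi(t))\,dt .$$
By hypothesis and Hahn–Banach, $\ell_-$ agrees on $\mathcal H_{p',r'}\cap\mathcal H_{s',r'}$ with a functional on $\mathcal H_{s',r'}$ of norm at most $\|m\|_{L^r}$. Consistency gives $\|L^{-1}\ell_-\|_{\mathcal H_{s,r}}\le C\|m\|_{L^r}$. It remains to show that $Z=L^{-1}\ell_+$ vanishes for $t<0$.

By Hahn–Banach,
$$\ell_+(\phi)=\iint_{t>0}(H_0\cdot\phi+H_1:\nabla\phi)\qquad\text{with }H_0,H_1\in L^{p,r}.$$
By density and continuity of $L^{-1}$, it suffices to treat $H_i\in C_c^\infty(\Omega\times(0,\infty))$. In that case, consistency and invariance under time translation give $Z,\partial_tZ\in\mathcal H_{2,2}$. Testing the equation at a.e. time with $Z$ yields, for $t<0$,
$$\tfrac12\|Z(t)\|_{L^2}^2+\int_{-\infty}^t\big(\|Z\|_{L^2}^2+\mathfrak a(Z,Z)\big)=0 .$$
The integrand is nonnegative by (3.2) and (3.3) with exponent $2$. Thus $Z(t)=0$. ∎

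## 4. Localization without the pressure

In this section, either $(\Omega,\alpha)$ is $\varepsilon$-flat, or $\Omega=\{x_d>-2\}$ and $\alpha=\Lambda=0$. The second case is a translate of the half-space and gives interior estimates.

Put $D=\Omega\cap B_1$ and $D'=\Omega\cap B_{1/2}$. For small $\varepsilon$, the set $D$ is star-shaped with respect to $B_*=B_{1/8}(e_d/2)$. Let $\mathcal B$ be Bogovskiĭ's integral operator associated with a fixed bump function in $B_*$. We use the following facts from [13].

- $\mathcal B$ and $\mathcal B^\top$ are pseudodifferential operators of order $-1$.
- $\operatorname{div}\mathcal Bg=g$ when $\int g=0$.
- $\mathcal Bg$ is supported in the union of the segments joining $\operatorname{supp}g$ to the support of the bump function.

Consequently, for $1<s<\infty$, the maps
$$\mathcal B:L^s(D)\to W_0^{1,s}(D),\qquad \mathcal B:W_0^{1,s}(D)\to W_0^{2,s}(D),\qquad\mathcal B^\top:L^s(D)\to W^{1,s}(D)\tag{4.1}$$
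are bounded uniformly in $\psi$.

**Proposition 7.** *Let $p\le q$ belong to $I_\gamma$. Let $u\in C^1([-1,0];W^{1,p}(D))$ be solenoidal and tangent to $\partial\Omega\cap B_1$. Suppose that (1.2) holds at every time, for all $\phi\in X_{p'}(\Omega)$ supported in $B_{3/4}$.*

*(a) Let $p\le s_0\le s\le q$ with $1/s_0-1/s<1/d$. If $u\in L^r(-1,0;W^{1,s_0}(D))$, then $u\in L^r(-\frac14,0;W^{1,s}(D'))$.*

*(b) If $u\in L^r(-1,0;W^{1,q}(D))$, then for every $\eta\in(0,1)$,*
$$\|\nabla u\|_{L^{q,r}(D'\times(-\frac14,0))}\le\eta\|\nabla u\|_{L^{q,r}}+C_\eta\big((1+\Lambda)^{1-1/q}\|u\|_{L^{q,r}}+\|f\|_{L^{q_*,r}}+\|F\|_{L^{q,r}}\big).$$
*The norms on the right are over $D\times(-1,0)$. The term $(1+\Lambda)^{1-1/q}\|u\|_{L^{q,r}}$ may be replaced by $(1+\Lambda)^{d+1}\|u\|_{L^{1,r}}$.*

*Proof.* **Step 1: the localized field.** Fix $\zeta\in C_c^\infty(B_{3/4})$ with $\zeta=1$ on $B_{1/2}$. Define
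$$T\phi=\zeta\phi-\mathcal B(\nabla\zeta\cdot\phi),\qquad\mathcal E\phi=\phi\otimes\nabla\zeta-\nabla\mathcal B(\nabla\zeta\cdot\phi),$$
so that $\nabla T\phi=\zeta\nabla\phi+\mathcal E\phi$. For $\phi\in X_{p'}(\Omega)$ we have $\int\nabla\zeta\cdot\phi=0$. Hence $T\phi$ is an admissible test field, with trace $\zeta\phi$. Likewise $Tu\in X_p(\Omega)$.

Extending by zero outside $D$, put
$$w=\mathcal B(\nabla\zeta\cdot u)-(\mathcal B^\top u)\nabla\zeta,\qquad Ku=Pw-\mathcal B(\nabla\zeta\cdot u),\qquad U=Tu+Pw=\zeta u+Ku .$$
Then $U\in C^1([-1,0];X_p(\Omega))$. By (4.1) and Lemma 5, the operator $K$ gains one derivative:
$$\|Ku\|_{W^{1,s}(\Omega)}\le C\|u\|_{L^s(D)}.\tag{4.2}$$
For every $\phi\in X_{p'}(\Omega)$,
$$\int U\cdot\phi=\int\big(\zeta u-(\mathcal B^\top u)\nabla\zeta\big)\cdot\phi=\int u\cdot T\phi .$$

**Step 2: its equation.** The product rule gives
$$\mathfrak a(\zeta u,\phi)=\mathfrak a(u,T\phi)+2\int(u\otimes\nabla\zeta):\mathbb D\phi-2\int\mathbb Du:\mathcal E\phi .$$
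Testing (1.2) with $T\phi$, we obtain
$$
\begin{aligned}
\int\partial_tU\cdot\phi+\mathfrak a(U,\phi)={}&\mathfrak a(Ku,\phi)+2\int(u\otimes\nabla\zeta):\mathbb D\phi-2\int\mathbb Du:\mathcal E\phi\\
&+\int(f\cdot T\phi-F:\nabla T\phi).
\end{aligned}
$$
Only the first term on the right involves the friction. By (4.2) and the trace theorem,
$$|\mathfrak a(Ku,\phi)|\le C\|u\|_{L^s(D)}\big(\|\nabla\phi\|_{L^{s'}}+(1+\Lambda)\|\phi\|_{L^{s'}(\partial\Omega)}\big)\le C(1+\Lambda)^{1-1/s}\|u\|_{L^s(D)}\|\phi\|_{s',\Lambda}.$$

Take a smooth $\theta(t)$ that vanishes near $-1$ and equals $1$ on $[-\frac14,0]$. For $v=\theta U$ and $p\le s\le q$, the functional in Proposition 6 satisfies
$$|\ell_t(\phi)|\le C\big((1+\Lambda)^{1-1/s}\|u\|_{L^s}+\|f\|_{L^{q_*}}+\|F\|_{L^q}\big)\|\phi\|_{s',\Lambda}+C\Big|\int\mathbb Du:\mathcal E\phi\Big|.\tag{4.3}$$

**Step 3: proof of (a).** By (4.1), $\mathcal E$ is bounded on $L^{s_0'}(D)$. Sobolev's inequality gives $\|u\|_{L^s}\le C\|u\|_{W^{1,s_0}}$ and
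$$\Big|\int\mathbb Du:\mathcal E\phi\Big|\le C\|\nabla u\|_{L^{s_0}}\|\phi\|_{L^{s_0'}(D)}\le C\|\nabla u\|_{L^{s_0}}\|\phi\|_{W^{1,s'}}.$$
Proposition 6 yields $\theta U\in L^r(-1,0;W^{1,s})$. By (4.2), the same holds for $\theta\zeta u$.

**Step 4: proof of (b).** For $0<\delta<1$, let $\chi_\delta=\chi((x_d-\psi(x'))/\delta)$, with $\psi=-2$ in the interior case. The one-dimensional Sobolev embedding gives
$$\|\mathcal E(\chi_\delta\phi)\|_{L^{q'}}\le C\|\chi_\delta\phi\|_{L^{q'}}\le C\delta^{1/q'}\|\phi\|_{W^{1,q'}} .$$
Also $(1-\chi_\delta)\phi\otimes\nabla\zeta\in W_0^{1,q'}(D)$. By (4.1), $\mathcal E((1-\chi_\delta)\phi)$ belongs to $W_0^{1,q'}(D)$, with norm at most $C\delta^{-1}\|\phi\|_{W^{1,q'}}$. Integrating by parts in this second piece,
$$\Big|\int\mathbb Du:\mathcal E\phi\Big|\le C\big(\delta^{1/q'}\|\nabla u\|_{L^q}+\delta^{-1}\|u\|_{L^q}\big)\|\phi\|_{W^{1,q'}}.$$
Insert this into (4.3) with $s=q$, apply Proposition 6 and (4.2), and choose $\delta$ small. This proves the first assertion.

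For the second, use the Gagliardo–Nirenberg inequality
$$\|u\|_{L^q(D)}\le\sigma\|\nabla u\|_{L^q(D)}+C\sigma^{-d}\|u\|_{L^1(D)},\qquad0<\sigma\le1,$$
with $\sigma=\eta/(C_\eta(1+\Lambda))$, and rename $2\eta$ as $\eta$. Its constant is uniform because $D\subset B_1$ is star-shaped with respect to $B_*$. ∎

## 5. Proof of Theorem 1

**Step 1: mollification.** Convolve $u,f,F$ in time with a mollifier supported in $(0,h)$, where $h<1/8$. Since $\alpha$ does not depend on $t$, the result solves (1.2) and belongs to $C^\infty([-\frac78,0];W^{1,p}(\Omega_1))$. The mixed norms of the mollified functions on $Q_{7/8}$ are bounded by the original norms on $Q_1$.

By weak compactness as $h\to0$, it suffices to treat the mollified solution, which we again call $u$. Only its restriction to $Q_{7/8}$ is used below.

**Step 2: rescaling.** There is $\rho_0=\rho_0(d,\gamma,M,\varepsilon)\le1$ with the following property. At any boundary point, rotate the tangent plane to the horizontal and rescale a ball of radius $\rho\le\rho_0$ to $B_1$. Then the domain and the friction agree in $B_1$ with an $\varepsilon$-flat pair with parameter $\rho\Lambda\le\Lambda$.

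Indeed, the new graph has $C^{1,\gamma}$ norm $O(\rho^\gamma)$ on $|x'|<2$, and it can be cut off outside $|x'|\le1$. The new friction differs from $\rho\Lambda I$ by at most $\rho M$. So Proposition 7 applies, after parabolic scaling, on all small boundary and interior cylinders.

Choose $p=s_0\le\dots\le s_N=q$ with $1/s_{j-1}-1/s_j<1/d$. Apply Proposition 7(a) $N$ times, on finite covers of a decreasing sequence of cylinders between $Q_{7/8}$ and $Q_{3/4}$. This gives $u,\nabla u\in L^{q,r}(Q_{3/4})$.

**Step 3: absorption.** For $z=(x,t)$ with $x\in\overline\Omega$, put
$$\mathcal Q_\rho(z)=(\Omega\cap B_\rho(x))\times(t-\rho^2,t),\qquad Y(z,\rho)=\|\nabla u\|_{L^{q,r}(\mathcal Q_\rho(z))}.$$
Call $(z,\rho)$ admissible if $\rho\le\rho_0$ and $\mathcal Q_\rho(z)\subset Q_{3/4}$. Let $\mathcal A$ be the right side of either (1.4) or (1.5), with $C=1$. For admissible pairs,
$$Y(z,\rho/16)\le\eta\,Y(z,\rho)+C_\eta\rho^{-d-1}\mathcal A.\tag{5.1}$$
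If $\operatorname{dist}(x,\partial\Omega)\ge\rho/8$, this follows from Proposition 7(b) rescaled to $B_{\rho/8}(x)$. Otherwise, use it on $B_{\rho/2}(\bar x)$, where $\bar x$ is a nearest boundary point.

Let $\mathcal N=\sup\rho^{d+1}Y(z,\rho/2)$, the supremum being over admissible pairs. It is finite by Step 2. For an admissible $(z,\rho)$, cover $\mathcal Q_{\rho/2}(z)$ by at most $N_0(d)$ cylinders $\mathcal Q_{\rho/128}(z_j)$ with $z_j\in\overline{\mathcal Q_{\rho/2}(z)}$. Each $(z_j,\rho/4)$ is admissible, so
$$Y(z_j,\rho/8)\le(4/\rho)^{d+1}\mathcal N .$$
Applying (5.1) to each $(z_j,\rho/8)$ and summing gives
$$\mathcal N\le4^{d+1}N_0\,\eta\,\mathcal N+C_\eta\mathcal A .$$
For small $\eta$ we obtain $\mathcal N\le C\mathcal A$. A finite cover of $Q_{1/2}$ completes the proof. ∎

The same argument, using only interior balls, gives the corresponding interior estimate.

## 6. Proof of Theorem 2

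We may assume $p\le\min\{2,q\}$. The following stationary lemma is used only qualitatively, so its constants may depend on $\Lambda$ and $\psi$.

**Lemma 8.** *Let $u\in L^p(\Omega_1)$ be orthogonal to the gradients of all functions in $C_c^1(\Omega_1\cup\Gamma_1)$. Let $\ell\in(W^{1,p'}(\Omega_1)^d)^*$, and suppose that $-\int u\cdot\Delta\phi=\ell(\phi)$ for all Navier test fields. Then, for each $R<1$,*
$$\|u\|_{W^{1,p}(\Omega_R)}\le C(\|u\|_{L^p(\Omega_1)}+\|\ell\|).$$
*Moreover, $\mathfrak a(u,\phi)=\ell(\phi)$ for all $\phi\in X_{p'}(\Omega)$ supported in $\Omega_R\cup\Gamma_R$.*

*Proof.* Fix $R<R_1<1$ and a smooth bounded domain $G$ with $\Omega_{R_1}\subset G$ and $\overline G\subset\Omega_1\cup\Gamma_1$. Choose $\zeta,\zeta_1\in C_c^\infty(\Omega_{R_1}\cup\Gamma_{R_1})$ such that
$$\zeta=1\text{ on }\Omega_R,\qquad \partial_n\zeta=0\text{ on }\Gamma_1,\qquad \zeta_1=1\text{ on }\operatorname{supp}\zeta .$$
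Let $\mathcal Y$ be the space of solenoidal fields in $C^\infty(\overline G)$ that satisfy the homogeneous Navier condition on $\partial G$.

**Step 1: the dual problem.** For $H_0,H_1\in C_c^\infty(G)$, Korn's inequality and the Lax–Milgram theorem give a unique weak solution $\phi\in X_2(G)$ of
$$\phi-\Delta\phi+\nabla\varpi=H_0-\operatorname{div}H_1$$
with the Navier condition. We use the classical fact that, for smooth data and boundary, $\phi$ and $\varpi$ are smooth on $\overline G$. The $W^{2,2}$ regularity goes back to [18] and is contained, for every $d$, in [3, Theorem 1.3]. Higher regularity follows from [17]. Thus $\phi\in\mathcal Y$.

Apply Theorem 1 and its interior version to this stationary solution in finitely many charts. This bounds $\|\nabla\phi\|_{L^{p'}}$ by $\|\phi\|_{L^{p'}}$ and the data. Since $p'\ge2$, interpolation and the energy estimate remove $\|\phi\|_{L^{p'}}$. Normalizing $\int_G\varpi=0$ and using $\|\varpi\|_{L^{p'}}\le C\|\nabla\varpi\|_{W^{-1,p'}}$, we get
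$$\|\phi\|_{W^{1,p'}(G)}+\|\varpi\|_{L^{p'}(G)}\le C(\|H_0\|_{L^{p'}}+\|H_1\|_{L^{p'}}).\tag{6.1}$$

By Hahn–Banach, every element of $X_{p'}(G)$ is the weak solution for a right side $v\mapsto\int(H_0\cdot v+H_1:\nabla v)$ with $H_0,H_1\in L^{p'}$. Approximating these by $C_c^\infty$ functions and using (6.1) shows that $\mathcal Y$ is dense in $X_{p'}(G)$.

**Step 2: a cut-off that preserves the Navier condition.** Let $\phi\in\mathcal Y$ and $g=\nabla\zeta\cdot\phi$. We claim that there is $z$ such that
$$\zeta\phi-z\ \text{ is a Navier test field supported in }\overline G,\qquad\|z\|_{W^{2,p'}}\le C\|g\|_{W^{1,p'}(G)}.\tag{6.2}$$
Since $\partial_n\zeta=0$ and $\phi\cdot n=0$, the field $\zeta\phi$ already satisfies the boundary condition. If $g=0$, take $z=0$. Otherwise we build $z$ in three pieces.

Let $\varrho\in C^\infty(\overline G)$ be positive in $G$ and equal to $\operatorname{dist}(\cdot,\partial G)$ near $\partial G$. Let $\tilde g$ be the harmonic extension of $g|_{\partial G}$. The $W^{1,p'}$ estimate for the Dirichlet problem and interior estimates give
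$$\|\tilde g\|_{W^{1,p'}}+\|\varrho\nabla^2\tilde g\|_{L^{p'}}\le C\|g\|_{W^{1,p'}} .$$
Hence $z_1=\zeta_1\tilde g\,\varrho\nabla\varrho$ obeys the bound in (6.2). On $\partial G$ we have $z_1=0$ and $\nabla z_1=g\,n\otimes n$. So $z_1$ satisfies the Navier condition, and $g-\operatorname{div}z_1=\varrho k$ with $k\in C^\infty(\overline G)$ supported in $\operatorname{supp}\zeta_1$.

Next put $z_2=\frac12\varrho^2\chi(\varrho/\delta)\,k\nabla\varrho$. This field and its gradient vanish on $\partial G$. Its $W^{2,p'}$ norm tends to $0$ with $\delta$, so it obeys the bound in (6.2) for small $\delta$.

The remainder $g_3=g-\operatorname{div}(z_1+z_2)$ is smooth, is $O(\varrho^2)$, and has mean zero. Thus $g_3\in W_0^{2,s}(G)$ for all $s<\infty$. The Bogovskiĭ operator of $G$ is bounded from the mean-zero functions in $W_0^{m,s}(G)$ to $W_0^{m+1,s}(G)$, for all $m\ge0$ and $1<s<\infty$ [16, Section III.3]. It gives $z_3$ with
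$$\operatorname{div}z_3=g_3,\qquad\|z_3\|_{W^{2,p'}}\le C\|g\|_{W^{1,p'}},\qquad z_3\in W_0^{3,s}(G)\ \text{ for some }s>d.$$
The zero extension of $z_3$ is therefore $C^2$ on $\mathbb R^d$. The field $z=z_1+z_2+z_3$ satisfies (6.2).

**Step 3: duality.** Take $H_0=0$ in Step 1. Using (6.2) and $\int u\cdot\nabla(\zeta\varpi)=0$, we find
$$-\int\zeta u\cdot\operatorname{div}H_1=\ell(\zeta\phi-z)+\int u\cdot\big(\zeta\phi+2(\nabla\phi)\nabla\zeta+\phi\Delta\zeta-\Delta z-\varpi\nabla\zeta\big).$$
By (6.1) and (6.2), the right side is bounded by $C(\|u\|_{L^p}+\|\ell\|)\|H_1\|_{L^{p'}}$. This proves the estimate. Since $R<1$ is arbitrary, $u\in W^{1,p}(G)$, and $u$ is solenoidal and tangent to $\Gamma_1$. Integration by parts now gives $\mathfrak a(u,\cdot)=\ell$ on Navier test fields.

Finally, let $\phi\in X_{p'}(\Omega)$ be supported in $\Omega_R\cup\Gamma_R$. Choose $\phi_j\in\mathcal Y$ with $\phi_j\to\phi$ in $W^{1,p'}(G)$. Then $\nabla\zeta\cdot\phi_j\to0$ in $W^{1,p'}$. The Navier test fields given by (6.2) therefore converge to $\phi$ in $W^{1,p'}$, and the identity passes to the limit. ∎

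To prove Theorem 2, mollify the very weak solution in time as in Section 5. At each time, Lemma 8 applies with
$$\ell(\phi)=\int\big((f-\partial_tu)\cdot\phi-F:\nabla\phi\big).$$
Its estimate applies equally to time derivatives and difference quotients. So the mollified solution lies in $C^1([-\frac78,0];W^{1,p}(\Omega_R))$ for every $R<1$, and satisfies the $p$-weak formulation there. Section 5 now applies, with constants independent of $\Lambda$ and of the mollification. ∎

## 7. Proof of Theorem 3

### 7.1. The dependence on the friction

Let
$$u=e_1\operatorname{Re}\Big[e^{2i\Lambda^2t}\Big(1-\frac{e^{-(1+i)\Lambda x_d}}{2+i}\Big)\Big],\qquad\pi=-x_1\operatorname{Re}\big(2i\Lambda^2e^{2i\Lambda^2t}\big).$$
Direct substitution verifies (1.1) with $\alpha=\Lambda$ and zero forces, and $|u|\le2$. Moreover,
$$\partial_du_1=\Lambda\,g(\Lambda x_d,\Lambda^2t),\qquad g(y,t)=\operatorname{Re}\Big[\frac{1+i}{2+i}\,e^{2it-(1+i)y}\Big].$$
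The function $t\mapsto\|g(\cdot,t)\|_{L^q(0,1/2)}$ is continuous, periodic and positive. Hence $\|\nabla u(t)\|_{L^q(\Omega_{1/2})}\ge c\Lambda^{1-1/q}$ for all $t$. This proves (a).

### 7.2. The critical boundary

It suffices to disprove, for $d=2$ and $f=0$, the estimate
$$\|\nabla u\|_{L^{q,r}(\Omega_{1/4}\times(-\frac14,0))}\le C\big(\|u\|_{L^{q,r}(Q_1)}+\|F\|_{L^{q,r}(Q_1)}\big).\tag{7.1}$$
Indeed, a planar solution in the variables $(x_1,x_d)$ is also a solution in dimension $d$. To check this, integrate the components $(\phi_1,\phi_d)$ of a test field over the remaining variables. The result is a planar test field.

Let $s=\max\{q,q'\}$, so that $\gamma=1-1/s$. For small $\varepsilon>0$, take
$$\psi(x)=\varepsilon\sum_{j\ge1}2^{-j(1+\gamma)}(1-\cos2^jx).$$
Then $\|\psi\|_{C^{1,\gamma}}\le C\varepsilon$ and $\psi(0)=\psi'(0)=0$. The next lemma follows Filonov's idea [14]; see also [15].

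**Lemma 9.** *If $v\in W^{1,s}(\Omega_R)^2$ is tangent to $\Gamma_R$, then $v=0$ on $\Gamma_R$.*

*Proof.* Choose a Schwartz function $k$ such that $\int k(h)e^{i\xi h}dh$ equals $1$ at $\xi=1$ and is supported in $(\frac12,2)$. Then
$$\Big|\int(\psi'(x+h)-\psi'(x))\,2^jk(2^jh)\,dh\Big|=\tfrac\varepsilon2\,2^{-j\gamma}.$$
Since $1+\gamma s=s$, Hölder's inequality gives
$$\int|\psi'(x+h)-\psi'(x)|^s\,2^{js}|k(2^jh)|\,dh\ge c>0\qquad\text{for all }j\ge1.$$
Sum over $j$ and use $\sum_j2^{js}|k(2^jh)|\le C|h|^{-s}$. As $\psi'$ is bounded, it follows that
$$\int_{|h|<\delta}\frac{|\psi'(x+h)-\psi'(x)|^s}{|h|^s}\,dh=\infty\qquad\text{for all }x\text{ and all }\delta>0 .$$

The traces of $v_1,v_2$ lie in $W^{1-1/s,s}(-R,R)$ and satisfy $v_2=\psi'v_1$. Hence
$$(\psi'(y)-\psi'(x))v_1(x)=v_2(y)-v_2(x)-\psi'(y)(v_1(y)-v_1(x)),$$
and so
$$\iint_{(-R,R)^2}|v_1(x)|^s\frac{|\psi'(y)-\psi'(x)|^s}{|y-x|^s}\,dy\,dx<\infty .$$
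Thus $v_1=0$ a.e., and then $v_2=0$. ∎

Now let $D=\Omega_2$. Let $X$ be the space of solenoidal $H^1(D)$ fields that are tangent to $\Gamma_2$ and vanish on the rest of $\partial D$. Let $H$ be its closure in $L^2(D)$. By Korn's inequality, $\mathfrak a$ defines a positive self-adjoint operator $\mathsf A$ on $H$, with compact resolvent and form domain $X$. We write $\nabla^\perp=(-\partial_2,\partial_1)$.

**Case $q>2$.** Here $\gamma>1/2$, so the Piola transform of Section 3 preserves $H^1$. Hence $X$ contains a field with nonzero trace on $\Gamma_{1/4}$. The eigenfunctions of $\mathsf A$ span a dense subspace of $X$. So some eigenfunction $v$, with eigenvalue $\lambda$, has nonzero trace there.

The field $u=e^{-\lambda t}v$ is a $2$-weak solution with zero forces. It belongs to $L^{q,r}(Q_1)$ by the planar Sobolev embedding. By Lemma 9, $\nabla v\notin L^q(\Omega_{1/4})$. Thus (7.1) fails.

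**Case $q=2$.** By Lemma 9, $X\subset H_0^1(D)$. Let $g\in H_0^1(D)$ solve $-\Delta g=b$, where $0\le b\in C_c^\infty(D\setminus\overline{\Omega_1})$ and $b\not\equiv0$. Then $g>0$ in $D$, and $w=\nabla^\perp g\in H$.

Every test field in (1.2) has zero trace. It is therefore of the form $\phi=\nabla^\perp\sigma$, where $\sigma\in H^2(\mathbb R^2)$ vanishes outside $\Omega_1$. Hence $\int w\cdot\phi=\int b\sigma=0$.

For $\tau\in4\pi\mathbb N$, put
$$v_\tau=i\tau(i\tau+\mathsf A)^{-1}w,\qquad u_\tau=\operatorname{Re}(e^{i\tau t}v_\tau).$$
By the orthogonality just proved, $u_\tau$ is a $2$-weak solution in $Q_1$ with zero forces. By the spectral theorem, $v_\tau\to w$ in $L^2$ as $\tau\to\infty$. Also $v_\tau=8\int_{-1/4}^0e^{-i\tau t}u_\tau\,dt$.

If (7.1) held, $v_\tau$ would be bounded in $H^1(\Omega_{1/4})$. Then $w\in H^1(\Omega_{1/4})$, with zero trace on $\Gamma_{1/4}$. Its zero extension across $\Gamma_{1/4}$ would be divergence-free and curl-free, hence harmonic, hence zero. This forces $g=0$ in $\Omega_{1/4}$, a contradiction.

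**Case $q<2$.** Here $s=q'$ and $\gamma=1/q>1/2$. For $v\in X$, put
$$m(v)=\sup\{\mathfrak a(v,\phi):\phi\in X\cap W^{1,q'}(D),\ \|\nabla\phi\|_{L^{q'}}\le1\}.$$
We first show that (7.1) implies
$$\|\nabla v\|_{L^q(\Omega_{1/4})}\le C(\|v\|_{L^q(D)}+m(v))\qquad\text{for all }v\in X.\tag{7.2}$$

By Hahn–Banach, there is $F$ with $\|F\|_{L^q(D)}=m(v)$ such that $2\mathbb Dv+F$ annihilates $\nabla(X\cap W^{1,q'})$. Let $\mathcal Z$ be the orthogonal complement in $L^2(D)$ of the closed subspace $\nabla X$. Since $L^{q'}\subset L^2$, the annihilator of $\mathcal Z$ in $L^{q'}$ is exactly $\nabla(X\cap W^{1,q'})$. So $2\mathbb Dv+F$ lies in the $L^q$ closure of $\mathcal Z$.

There are therefore $F_j\in L^2(D)$ with $F_j\to F$ in $L^q$ and $2\mathbb Dv+F_j\in\mathcal Z$. The field $v$ is a stationary $2$-weak solution with force $F_j$. Applying (7.1) and letting $j\to\infty$ gives (7.2).

We now contradict (7.2). On $\mathbb R^2_+$, let
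$$h=\operatorname{Re}\big[(y_1+i(y_2+1))^{-3}\big],\qquad S=y_2h,\qquad V=\nabla^\perp S,\qquad\Pi=2\partial_1h .$$
Then $\Delta V=\nabla\Pi$, so $\Sigma=2\mathbb DV-\Pi I$ is divergence-free. Also $|\nabla^jS|\le C_j(1+|y|)^{-2-j}$ and $\Pi\in L^q$.

For any function $W$, write $W^{(k)}(y)=k^{2/q}W(ky)$. This scaling preserves the $L^q$ norm. Fix $\zeta\in C_c^\infty(B_{1/8})$ equal to $1$ near $0$. Let $v_k\in X$ be the Piola transform of
$$V_k=k^{2/q-2}\,\nabla^\perp\big(\zeta(y)S(ky)\big).$$
We have $\nabla V_k-(\nabla V)^{(k)}\to0$ in $L^q$, and $|V_k|\le Ck^{2/q-1}(1+k|y|)^{-3}$. Since $(1-\gamma)q=q-1<1$, the pointwise bound gives
$$\|V_k\|_{L^q}\le Ck^{-1},\qquad\|y_2^{\gamma-1}V_k\|_{L^q}\le Ck^{-\gamma}.$$
The matrix $\nabla\Phi$ is continuous with $\nabla\Phi(0)=I$, and $(\nabla V)^{(k)}$ concentrates at $0$. Hence
$$(\nabla v_k)\circ\Phi-(\nabla V)^{(k)}\to0\quad\text{in }L^q(\mathbb R^2_+).$$
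In particular, $\|v_k\|_{L^q}\to0$, while $\|\nabla v_k\|_{L^q(\Omega_{1/4})}\to\|\nabla V\|_{L^q}>0$.

Let $\phi\in X\cap W^{1,q'}(D)$, extended by zero. By Lemma 9, $\phi\circ\Phi\in W_0^{1,q'}(\mathbb R^2_+)$. Since $\operatorname{div}\phi=0$,
$$\mathfrak a(v_k,\phi)=\int_\Omega\big(2\mathbb Dv_k-(\Pi^{(k)}\circ\Phi^{-1})I\big):\nabla\phi=\int_{\mathbb R^2_+}\Sigma^{(k)}:\nabla(\phi\circ\Phi)+o(1)\|\nabla\phi\|_{L^{q'}},$$
where $o(1)$ is uniform in $\phi$. The last integral vanishes because $\operatorname{div}\Sigma=0$. Hence $m(v_k)\to0$, contradicting (7.2). This completes the proof of Theorem 3. ∎
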